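\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\M}{\mathbb M}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}\newcommand{\fdem}{\hfill$\Box$}
\begin{document}

\begin{center}
{\large\bf EDGEWORTH EXPANSIONS OF EVERY ORDER\\[2pt]
FOR ITERATED RANDOM FUNCTIONS,\\[2pt]
WITHOUT CRAM\'ER'S CONDITION.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf R\'esum\'e.} {\small\it On consid\`ere une cha\^{\i}ne de Markov obtenue en composant des applications al\'eatoires de $\R^d$,
localement lisses et contractantes en moyenne. Ses fonctionnelles additives admettent un d\'eveloppement d'Edgeworth d'ordre $r$
sous un moment d'ordre $q>r+2$, m\^eme si le bruit est discret, sauf si leur m\'emoire d\'ecro\^{\i}t plus vite que toute
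exponentielle. Ce cas exceptionnel est caract\'eris\'e pour les mod\`eles localement inversibles.}

{\bf Abstract.} {\small\it Let $X_n=Y_nX_{n-1}$ be a Markov chain on $\R^d$ driven by i.i.d.\ maps which are locally smooth and
contract on average, and let $S_n$ be a locally smooth additive functional with values in $\R^p$. We prove a dichotomy. Either the
interaction between past and future in $S_n$ decays, in some direction, faster than every exponential, or $S_n$ has an Edgeworth
expansion of order $r$ whenever its summands have a moment of order $q>r+2$, and satisfies the local limit theorem at every
polynomial scale. The noise may take only two values: no Cram\'er, density or Diophantine condition is assumed. Compactness, uniform
contraction and conformality are not needed either. For locally invertible models we characterize the exceptional case. For polynomial
functionals of an invertible recursion $X_n=A_nX_{n-1}+b_n$, it occurs only if a linear combination of the coordinates of $S_n$ is an
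i.i.d.\ sum up to a coboundary. The proof expresses the interaction through a finite-dimensional cocycle of Taylor coefficients and
applies Oseledets' theorem to it.}

\bigskip
{\large\bf I. INTRODUCTION}

{\it Throughout, $Y=(Y_n)_{n\in\Z}$ is an i.i.d.\ sequence with law $\pi$ on a standard Borel space $G$, and
$(g,x)\mapsto gx\in\R^d$ and $(g,x)\mapsto\xi(g,x)\in\R^p$ are measurable maps on $G\times\R^d$. We are given a stationary solution of
$X_n=Y_nX_{n-1}$ of the form $X_n=\Phi(Y_n,Y_{n-1},\ldots)$. The law of $X_0$ is $\nu$, and $K$ is the support of $\nu$. We set}
$$\xi_n=\xi(Y_n,X_{n-1}),\qquad S_n=\xi_1+\cdots+\xi_n .$$

We ask how accurately the law of $S_n/\sqrt n$ can be described. For Lipschitz iterative models, Herv\'e \cite{He} obtained the
Berry--Esseen rate $n^{-1/2}$ under a third moment, and Herv\'e and P\`ene \cite{HP} obtained the first correction term under a
non-arithmeticity condition. See \cite{J,JWZ} for results of this precision under weak dependence.

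The subsequent terms meet a different obstacle. One has to bound $\E[e^{i\la t,S_n\ra}]$ for $|t|$ as large as a power of $n$, where
perturbation theory gives no information on the Fourier kernels. For independent summands this is the role of Cram\'er's condition,
which fails for discrete laws. The general theorems for dependent summands therefore postulate a substitute: a conditional Cram\'er
condition in \cite{GH} and, for iterated random functions, in \cite{Fu}; a bound on the iterated Fourier kernels at high frequency in
\cite{FL,FP}. For discrete noise, such bounds have been obtained mainly by Dolgopyat's method \cite{D1} or by sum-product estimates, in
settings with special geometry. These include expanding maps with their smooth invariant measure \cite{BW}, finite conformal systems
\cite{ARW,BS,BKS}, certain uniformly or partially hyperbolic systems \cite{St,TZ,CF}, and random walks on split semisimple groups
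\cite{Li}.

We show that for smooth iterative models the dependence itself supplies the missing bound. It suffices that the memory of the sum,
defined in \S II, does not vanish faster than every exponential (Theorem I). Theorem II says exactly when it does, for locally
invertible models. Applications are given in \S III, and the proofs in \S IV.

As an illustration, take $X_n=A_nX_{n-1}+b_n$ on $\R$, with $b_n=\pm1$ equiprobable. If $A_n=\frac15$, the sum
$X_1+\cdots+X_n$ does not even have an expansion of order one. If $A_n$ is drawn at random from $\{\frac15,\frac16\}$, it has expansions
of every order. So does $X_1^2+\cdots+X_n^2$ when $A_n=\frac15$ (see \S III.1).

{\bf Notations.} Vectors and matrices carry their Euclidean scalar product $\la\cdot,\cdot\ra$ and norm $|\cdot|$. Operator norms are
written $\|\cdot\|$, and $L^s$ norms $\|\cdot\|_s$. The open $h$-neighbourhood of a set $B$ is $B^h$. A quantity is {\it negligible} if
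it is $O(n^{-L})$ for every $L$. A random sequence is {\it tempered} if it is a.s.\ $O(e^{\eps n})$ for every $\eps>0$. By the
Borel--Cantelli lemma, this holds for identically distributed variables with integrable $\log^+$. The $j$-th cumulant is $\kappa_j$.

\bigskip
{\large\bf II. HYPOTHESES AND STATEMENT OF THE RESULTS}

Let $Y'$ be an independent copy of $Y$, and let $X_0'=\Phi(Y_0',Y'_{-1},\ldots)$. We run the chain from $X'_0$ with the original noise:
$X_n'=Y_nX'_{n-1}$ and $\xi'_n=\xi(Y_n,X'_{n-1})$ for $n\ge1$.

{\bf Hypothesis ($\mathcal H$).} {\it The following three conditions hold.

{\bf (H1)} There are $C,c>0$ such that $\E[\min(1,|X_n'-X_n|+|\xi_n'-\xi_n|)]\le Ce^{-2cn}$ for $n\ge1$.

{\bf (H2)} For each $k\ge1$ there is a measurable $M_k:G\times\R^d\to[1,\infty]$, with $\E[\log M_k(Y_1,X_0)]<\infty$, having the
following property. If $M=M_k(g,x)$ is finite, then $g$ and $\xi(g,\cdot)$ are $\mathcal C^k$ on the ball of centre $x$ and radius
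$1/M$, and their derivatives of orders $1,\ldots,k$ are bounded there by $M$.

{\bf (H3)} The top Lyapunov exponent $\lambda\in[-\infty,\infty)$ of the matrices $J_n=DY_{n+1}(X_n)$ is negative.}

We decrease $c$ so that $\lambda<-c$. By (H1) and Borel--Cantelli, $X'_n-X_n$ and $\xi_n'-\xi_n$ are a.s.\ $O(e^{-cn})$.

For a sequence $u=(u_1,u_2,\ldots)$ in $G$, the total effect of moving the starting point from $x$ to $y$ is
$$D(x,y;u)=\sum_{n\ge1}\big[\xi(u_n,u_{n-1}\cdots u_1y)-\xi(u_n,u_{n-1}\cdots u_1x)\big].$$
From now on $u,u'$ are two independent i.i.d.\ sequences of law $\pi$, independent of $(Y,Y')$. We put
$$F(x,y)=D(x,y;u)-D(x,y;u'),\qquad \Delta_m=F(X_m,X_m').$$
The series defining $\Delta_m$ converge a.s.\ by (H1). For $\nu$-a.e.\ $x$, the function $F(x,\cdot)$ is a.s.\ defined and continuous near
$x$ (Lemma IV.1).

We call $\Delta_m$ the {\it memory at lag $m$}. It is the mixed second difference of $\sum_n\xi_n$ obtained by resampling the noise at
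times $\le0$ and at times $>m$. A vector $\theta\in\R^p$ is {\it degenerate} if
$$e^{am}\la\theta,\Delta_m\ra\longrightarrow0\quad\mbox{in probability, for every }a>0 .$$

Suppose that $\E[\xi_1]=0$, and let $\Sigma_n$ be the covariance matrix of $S_n/\sqrt n$. The Edgeworth expansion of order $r$ is the
usual signed measure $\Psi_{n,r}$. Its Fourier transform at $s$ is $e^{-\la s,\Sigma_ns\ra/2}$ times the sum of the coefficients of
$z^0,\ldots,z^r$ in
$$\exp\bigg(\sum_{j=3}^{r+2}z^{j-2}\,\frac{i^j}{j!}\,\kappa_j\big(\la s,S_n\ra/\sqrt n\big)\bigg).$$

{\bf Theorem I.} {\it Assume ($\mathcal H$), and that no $\theta\ne0$ is degenerate. Let $r\ge0$ be an integer, and suppose that
$\E[\xi_1]=0$ and $\E[|\xi_1|^q]<\infty$, where $r+2<q\le r+3$. Then $\Sigma_n$ converges to an invertible matrix $\Sigma$, and the
following hold for all $\eps,L>0$.

{\bf (a)} There is $C$ such that, for all large $n$ and all Borel sets $B\subset\R^p$,
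$$\Big|\P\Big(\frac{S_n}{\sqrt n}\in B\Big)-\Psi_{n,r}(B)\Big|\le C\,n^{-\frac{q-2}2+\eps}+|\Psi_{n,r}|\big((\partial B)^{n^{-L}}\big).$$
In particular, uniformly over convex sets, the left side is $O(n^{-\frac{q-2}2+\eps})$ for every $\eps$, hence $o(n^{-r/2})$.

{\bf (b)} Let $B$ be a bounded box, and $\varphi_\Sigma$ the density of $\mathcal N(0,\Sigma)$. Uniformly in $y\in\R^p$ and
$h\in[n^{-L},1]$,}
$$n^{p/2}h^{-p}\,\P(S_n\in y+hB)={\rm vol}(B)\,\varphi_\Sigma(y/\sqrt n)+o(1).$$

{\bf Hypothesis ($\widetilde{\mathcal H}$).} {\it Hypothesis ($\mathcal H$) holds, $J_0$ is a.s.\ invertible, and
$\E[\log^+\|J_0^{-1}\|]<\infty$.}

We call the model {\it analytic} if there is a measurable $M\ge1$, with $\E[\log M(Y_1,X_0)]<\infty$, such that $g$ and $\xi(g,\cdot)$
extend holomorphically to the complex ball of centre $x$ and radius $1/M(g,x)$, with first derivatives bounded by $M(g,x)$.

{\bf Theorem II.} {\it Assume ($\widetilde{\mathcal H}$), and let $\theta\in\R^p$.

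{\bf (a)} The vector $\theta$ is degenerate if and only if, for $\nu$-a.e.\ $x$, almost surely,
$$\la\theta,F(x,y)\ra=O(|y-x|^l)\quad\mbox{as $y\to x$ in $K$, for every }l\ge1 .$$
{\bf (b)} For an analytic model, $\theta$ is degenerate if and only if, for $\nu$-a.e.\ $x$, the function $\la\theta,F(x,\cdot)\ra$ a.s.\
vanishes on a neighbourhood of $x$ in $K$. This is also equivalent to $\P(\la\theta,\Delta_m\ra\ne0)\to0$.}

Thus, for a real functional of an analytic model satisfying ($\widetilde{\mathcal H}$), a purely qualitative property gives every
expansion that the moments allow: the memory is non-zero with a probability that does not tend to $0$.

{\bf Remarks.}\\
1. Condition (H1) is a weak form of the geometric-moment contraction of \cite{WS}. Condition (H2) concerns the dependence on the state
$x$ only. It asks for no regularity of $\pi$.

2. Since (H2) is local, the maps may have kinks or jumps, provided that the distance from the state to the singularities has a logarithmic
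moment. For example, a chain which chooses among finitely many smooth maps with H\"older probabilities $p_i(x)$ can be driven by a uniform
variable $Y_n\in[0,1]$. If the derivatives are bounded, (H2) holds with $1/M_k$ a multiple of a power of the distance from $Y_n$ to the
partial sums of the $p_i(x)$.

3. Degenerate directions cannot be allowed in Theorem I. If $\xi(g,x)$ does not depend on $x$, then $\Delta_m=0$ and $S_n$ is an
arbitrary i.i.d.\ sum, possibly lattice. In the degenerate case we make no assertion.

4. The moment condition $q>r+2$ exceeds the one of the independent case by an arbitrarily small amount. In particular, Theorem I does not
contain the bound of \cite{He} at exactly three moments. Also, we do not prove a spectral gap for the Fourier kernels that is uniform
in $t$; the weaker Corollary IV.1 is enough.

The variable $\Delta_m$ is a probabilistic form of the temporal distance function used in \cite{D1,D2}. The main difficulty is that
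non-degeneracy is a statement about a subsequence of lags, whereas {\it each} frequency $t$ needs a lag at which $\la t,\Delta_m\ra$ is
neither large nor very small. We prove that, up to an arbitrarily fast exponential error, $\Delta_m$ is a coefficient of a
finite-dimensional linear cocycle. Oseledets' theorem then prevents it from skipping scales. This linearization is inspired by
non-stationary normal forms \cite{KS}, and by the finite-dimensional descriptions of non-integrability in \cite{TZ,BEFR}. The passage to
characteristic functions combines conditioning on blocks, as in \cite{GH}, with the symmetrization of Weyl and G\"otze \cite{Go}.

\bigskip
{\large\bf III. EXAMPLES}

In this section the maps $g$ are Lipschitz on $\R^d$, with constant $c(g)$. We suppose that, for some $\alpha>0$ and $n_0\ge1$,
$$(*)\qquad \E\big[(c(Y_1)+|Y_10|)^\alpha\big]<\infty,\qquad \E\big[\log c(Y_{n_0}\circ\cdots\circ Y_1)\big]<0 .$$
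After decreasing $\alpha$, the moments $\E[c(Y_n\circ\cdots\circ Y_1)^\alpha]$ decay exponentially. The backward iterates then converge
to a stationary solution with $\E[|X_0|^\alpha]<\infty$; see \cite{DiF,WS}.

Suppose also that the maps are $\mathcal C^\infty$, with $\E[\log^+\sup_x\|D^jY_1(x)\|]<\infty$ for each $j\ge1$. Let
$\xi_n=f(X_{n-1},X_n)$, where $f$ is $\mathcal C^\infty$ and all its derivatives have polynomial growth. Then ($\mathcal H$) holds.
Indeed, $|X_n'-X_n|\le c(Y_n\circ\cdots\circ Y_1)|X_0'-X_0|$, and Markov's inequality gives (H1). In (H2) one takes for $M_k$ a polynomial
in $|x|$, $|gx|$ and the bounds on the derivatives of $g$. Finally (H3) follows from $(*)$. Constants do not affect $\Delta_m$, so we
leave the centring of $f$ implicit.

{\bf III.1. Application to autoregressive processes.}

Let $X_n=A_nX_{n-1}+b_n$ on $\R^d$, where $Y_n=(A_n,b_n)$ satisfies $(*)$. Suppose that $A_1$ is a.s.\ invertible, with
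$\E[\log^+\|A_1^{-1}\|]<\infty$.

{\bf Corollary III.1.} {\it Let $f:\R^d\times\R^d\to\R^p$ be a polynomial with $\E[|\xi_1|^q]<\infty$, where $r+2<q\le r+3$. Then the
conclusions of Theorem I hold, unless there are $\theta\ne0$, a polynomial $P$ and a measurable function $\zeta$ such that}
$$(**)\qquad \la\theta,\xi_n\ra=\zeta(A_n,b_n)+P(X_{n-1})-P(X_n)\quad a.s.$$

So the arithmetic of the noise can matter only when the problem reduces, in some direction, to one on independent variables. The
matrices need not be conformal, proximal or irreducible. Some of them may expand, and the noise may be discrete and unbounded. In dimension
one the exception is easy to exclude.

{\bf Corollary III.1'.} {\it Let $d=p=1$, and suppose that $X_0$ is not a.s.\ constant. Under the same moment condition, the conclusions
of Theorem I hold in each of the following cases:

(i) $\xi_n=X_n$, and $A_1$ is not a.s.\ constant;

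(ii) $A_1$ is constant, and $\xi_n=f(X_n)$ for a polynomial $f$ of degree at least $2$.}

In case (i), if $|A_1|<1$ a.s.\ as in \cite{He}, the moment condition follows from $\E[|b_1|^q]<\infty$.

The remaining case, with $A_1$ constant and $f$ linear, is a true exception. For $A_n=\frac15$ and $b_n=\pm1$ we have
$\frac45S_n=\sum_{j=1}^nb_j+\frac15(X_0-X_n)$, and the last term has modulus at most $\frac12$. Hence $\frac45S_n$ avoids an open interval
of length $1$ near the origin. An expansion of order one would give that interval a mass of order $n^{-1/2}$.

{\it Proof of Corollary III.1.} The model is analytic and satisfies ($\widetilde{\mathcal H}$). Suppose that $\theta\ne0$ is degenerate.
Let $\mathcal P$ be the space of polynomials on $\R^d$ of degree at most $\deg f$, and $\mathcal I$ the subspace of those vanishing on $K$.
By $(*)$, the series $\la\theta,D(0,\cdot\,;u)\ra$ converges a.s.\ in $\mathcal P$. Also $F(x,y)=F(0,y)-F(0,x)$. By Theorem II(b), almost
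surely, the polynomial $R=\la\theta,F(0,\cdot)\ra$ equals a constant $\gamma$ on $K\cap B$, for some open ball $B$ centred in $K$.

We claim that $R-\gamma\in\mathcal I$. Choose $y_1,\ldots,y_s\in K$ such that every element of $\mathcal P$ vanishing at these points lies
in $\mathcal I$. By stationarity and continuity, $gK\subset K$ for $\pi$-a.e.\ $g$. Moreover $Y_m\cdots Y_1y_i-X_m\to0$ a.s., and $X_m$
has law $\nu$. So there is an invertible affine map $W$ with $WK\subset K$ and $Wy_i\in B$ for all $i$. Then
$(R-\gamma)\circ W\in\mathcal I$. Composition with $W$ is injective on $\mathcal P$ and preserves the finite-dimensional space
$\mathcal I$, so it maps $\mathcal I$ onto itself. The claim follows.

Thus $\la\theta,F\ra=0$ on $K\times K$ a.s. Fix a typical $u'$, and let $P=\la\theta,D(0,\cdot\,;u')\ra$. For a.e.\ $u$ we get
$\la\theta,D(x,y;u)\ra=P(y)-P(x)$ on $K\times K$. Write $gu$ for the sequence $u$ preceded by $g$. The identity
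$$D(x,y;gu)=\xi(g,y)-\xi(g,x)+D(gx,gy;u)$$
shows that, for a.e.\ $g$, the function $\la\theta,\xi(g,x)\ra+P(gx)-P(x)$ is constant in $x\in K$. This is $(**)$. \fdem

{\it Proof of Corollary III.1'.} Suppose that $\theta=1$ is degenerate, and use the preceding proof.

(i) Here $D(x,y;(Y_n)_{n\ge1})=(y-x)R$, with $R=A_1+A_1A_2+\cdots$. As $K$ has at least two points, $R$ is a.s.\ constant. Then
$R=A_1(1+R)$ a.s., which forces $R\ne-1$ and $A_1$ constant.

(ii) Here $b_1$ is not constant and $A_1K+b_1\subset K$ a.s., so $K$ is infinite. Hence, for a.e.\ $b$, the polynomial
$(f+P)(A_1x+b)-P(x)$ is constant in $x$. Comparing two values of $b$ gives $\deg(f+P)\le1$. Then $\deg P\le1$, and so $\deg f\le1$. \fdem

{\bf III.2. Application to nonlinear iterative models.}

Let $D_1(x,u)=\sum_{n\ge1}D_x[\xi(u_n,u_{n-1}\cdots u_1x)]$. This $p\times d$ matrix is the derivative of the whole sum with respect to
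the starting point.

{\bf Corollary III.2.} {\it Assume ($\widetilde{\mathcal H}$), the moment conditions of Theorem I, and that $\nu$ has no atom. Suppose that
for each $\theta\ne0$ there is a set of positive $\nu$-measure of points $x$ such that, for every $v\ne0$, the variable
$\la\theta,D_1(x,u)v\ra$ is not a.s.\ constant. Then the conclusions of Theorem I hold.}

This condition is a qualitative analogue of the uniform non-integrability assumed in \cite{BS,BKS}. Those papers treat finitely many
uniformly contracting conformal maps, and obtain for them a uniform spectral gap.

For an example outside that class, take $X_n=\phi(X_{n-1})+b_n$ and $\xi_n=X_n$, where $\phi(x)=\frac12\log(1+e^x)$ and $b_1$ is any
non-constant variable in $L^q$. Since $0<\phi'<\frac12$ and $-\log\phi'(x)\le|x|+2$, hypothesis ($\widetilde{\mathcal H}$) holds. The
series $D_1=\sum_n\phi'(x_0)\cdots\phi'(x_{n-1})$ is strictly increasing in $b_1$, so it is not constant. Finally $\nu$ has no atom.
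Otherwise the atoms of maximal mass would form a finite set, permuted and hence fixed pointwise by almost all the increasing maps
$\phi+b_1$, and $b_1$ would be constant.

{\it Proof of Corollary III.2.} As $\nu$ has no atom, no $x\in K$ is isolated in $K$. Choose $y_j\to x$ in $K\setminus\{x\}$ such that
$(y_j-x)/|y_j-x|$ converges to some $v$. By Lemma IV.1 with $k=1$,
$$F(x,y_j)/|y_j-x|\longrightarrow\big(D_1(x,u)-D_1(x,u')\big)v .$$
If $\theta$ is degenerate, Theorem II(a) shows that $\la\theta,D_1(x,u)v\ra$ is a.s.\ constant, for $\nu$-a.e.\ $x$. So $\theta=0$. \fdem

\bigskip
{\large\bf IV. PROOF OF THE THEOREMS}

{\bf IV.1. A bound on characteristic functions at high frequency}

We assume here the hypotheses of Theorem I. The following statement, proved in \S IV.2, says that the memory reaches every scale.

{\bf Proposition IV.1.} {\it For each $\eps\in(0,1)$ there are $c',C>0$ and $t_0>1$ with the following property. For every $t\in\R^p$ with
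$|t|\ge t_0$, there is an integer $m\in[1,C\log|t|]$ such that}
$$\P\big(|t|^{-\eps}\le|\la t,\Delta_m\ra|\le1\big)\ge c' .$$

We first draw its consequence. Fix $\delta\in(0,\frac18)$. Put $\ell=\lceil\log^2n\rceil$, $\tau_n=n^{1/2-2\delta}$, and
$$\tilde\xi_j=\E[\xi_j\mid Y_{j-\ell+1},\ldots,Y_j],\qquad \bar\xi_j=\tilde\xi_j\,1_{\{|\tilde\xi_j|\le\tau_n\}}.$$
Let $\tilde S_n$ and $\bar S_n$ be the corresponding sums over $1\le j\le n$. Since $q>r+2$, (H1) and H\"older's inequality give the
first bound below, for some $\rho<1$. The second follows by Jensen's inequality, because $\tilde\xi_\ell=\E[\xi'_\ell\mid Y]$:
\begin{equation}\label{appr}
\|\xi_j'-\xi_j\|_{r+2}\le C\rho^j,\qquad \|\xi_j-\tilde\xi_j\|_{r+2}\le C\rho^\ell .
\end{equation}
Thus $\|S_n-\tilde S_n\|_{r+2}$ is negligible. We also have $\|\tilde\xi_j\|_q\le\|\xi_1\|_q$, so
$\P(\bar\xi_j\ne\tilde\xi_j)\le C\tau_n^{-q}$.

{\bf Corollary IV.1.} {\it For every $L\ge1$, both $\E[e^{i\la t,\bar S_n\ra}]$ and $\E[e^{i\la t,S_n\ra}]$ are negligible, uniformly for
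$n^{-1/2+\delta}\le|t|\le n^L$.}

{\it Proof.} Apply the proposition with $\eps=1/(4L)$, to $t$ if $|t|\ge t_0$, and to $t_0t/|t|$ otherwise. For large $n$ we obtain
$m=m(t)\le\ell$ such that
\begin{equation}\label{hit}
\P\big(\gamma_n\le|\la t,\Delta_m\ra|\le1\big)\ge c',\qquad\mbox{where }\gamma_n=t_0^{-2}\,n^{-1/2+\delta}.
\end{equation}

Cut the positive integers into consecutive periods. Each period consists of four intervals $I_0,I_1,I_2,I_3$, of lengths
$\ell,\ell,m,\ell$. Call {\it free} the variables $Y_j$ with $j$ in $I_1\cup I_2\cup I_3$ in one of the first
$n_1=\lfloor n/(4\ell)\rfloor-1$ periods. Condition on all the other variables.

Each $\bar\xi_j$ involves the free variables of at most one period. Let $G_i$ be the sum of the $\bar\xi_j$ whose window
$[j-\ell+1,j]$ meets the free part of period $i$. Let $\chi_i$ be the modulus of the conditional characteristic function of $G_i$ at
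$t$. It depends only on the two adjacent intervals of type $I_0$. So $\chi_1,\chi_3,\ldots$ are i.i.d., and
$$\big|\E[e^{i\la t,\bar S_n\ra}]\big|\le\E[\chi_1\cdots\chi_{n_1}]\le\E[\chi_1]^{n_1/2}.$$

Write $G_1=G(U,V)$, where $U$ and $V$ are the variables in $I_1$ and $I_3$. Let $U',V'$ be independent copies, and set
$$\Box G=G(U',V)-G(U,V)-G(U',V')+G(U,V').$$
With the other variables fixed, two applications of the Cauchy--Schwarz inequality give
$|\E_{U,V}[e^{i\la t,G\ra}]|^4\le\E_{U,U',V,V'}[\cos\la t,\Box G\ra]$. By Jensen's inequality,
$\E[\chi_1]^4\le\E[\cos\la t,\Box G\ra]$.

Shift time so that $I_2=[1,m]$. Only the terms with $m<j<\ell$ involve both $U$ and $V$, and their windows lie in
$I_1\cup I_2\cup I_3$. Hence $\Box G=\sum_{m<j<\ell}\Box\bar\xi_j$, where $\Box$ may now be read as resampling the whole past $(j\le0)$ and
the whole future $(j>m)$. With this reading, $\Delta_m$ is realized as $\sum_{j>m}\Box\xi_j$. By (\ref{appr}),
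$$\Big\|\Delta_m-\sum_{m<j<\ell}\Box\tilde\xi_j\Big\|_1\le C\ell\rho^\ell .$$
Truncation changes the last sum with probability at most $C\ell\tau_n^{-q}=o(1)$. So (\ref{hit}) gives, for large $n$ and uniformly in $t$,
$$\P\big(\gamma_n/2\le|\la t,\Box G\ra|\le2\big)\ge c'/2 .$$
Therefore $\E[\chi_1]^4\le1-c''\gamma_n^2$ for some $c''>0$, and $|\E[e^{i\la t,\bar S_n\ra}]|\le\exp(-c''\gamma_n^2n_1/8)$. This is
negligible, because $\gamma_n^2n_1$ is of order $n^{2\delta}/\ell$.

The same argument without truncation applies to $\tilde S_n$. Finally $|t|\,\|S_n-\tilde S_n\|_1$ is negligible. \fdem

{\bf IV.2. Linearization of the memory}

Only ($\mathcal H$) is assumed until the proof of Proposition IV.1. For a sequence of linear maps $(T_n)$ and $i\le j$, we write
$T_{j,i}=T_{j-1}\cdots T_i$. We use the Oseledets--Pesin theorem in the following form. For matrices that need not be invertible, the
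splitting is due to \cite{FLQ}, and the tempered bounds are in \cite{DF}.

{\bf Theorem IV.} {\it Let $T_n=T((Y_{n+j})_{j\in\Z})$ be a stationary sequence of square matrices with $\E[\log^+\|T_0\|]<\infty$.
Suppose that the real number $-a$ is not one of its Lyapunov exponents. Then there are $\eta\in(0,1]$ and projections $\Pi_n$, measurable
functions of $Y$, such that a.s.\ $\Pi_{n+1}T_n=T_n\Pi_n$ and $T_n$ maps the range of $\Pi_n$ bijectively onto that of $\Pi_{n+1}$.
Moreover, for each $\eps>0$ there is an a.s.\ finite variable $C_\eps$ such that, for $0\le i\le j$,
\begin{equation}\label{dich}
\|T_{j,i}(I-\Pi_i)\|\le C_\eps\,e^{\eps i}e^{-(a+\eta)(j-i)},\qquad \|T_{i,j}\Pi_j\|\le C_\eps\,e^{\eps j}e^{(a-\eta)(j-i)} .
\end{equation}
Here $T_{i,j}$ is the inverse of the restriction of $T_{j,i}$ to the range of $\Pi_i$. If all exponents are less than $-a$, then
$\Pi_n=0$.}

Fix $k\ge1$, and let $e(z)=(z^\alpha)_{1\le|\alpha|\le k}\in\R^N$ be the vector of monomials in $z\in\R^d$. Let $M=M_{k+1}(g,x)$. Taylor's
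formula defines an $N\times N$ matrix $B(g,x)$ and a $p\times N$ matrix $\Lambda(g,x)$, of norms at most $CM^k$, such that for $|z|<1/M$
\begin{equation}\label{tay}
\begin{aligned}
|e(g(x+z)-gx)-B(g,x)e(z)|&\le CM^k|z|^{k+1},\\
|\xi(g,x+z)-\xi(g,x)-\Lambda(g,x)e(z)|&\le CM^k|z|^{k+1}.
\end{aligned}
\end{equation}
The entry $B_{\alpha\beta}$ vanishes when $|\beta|<|\alpha|$, and the diagonal blocks of $B$ are the symmetric powers of $Dg(x)$.

Given $x$ and $u$, put $x_n=u_n\cdots u_1x$, $B_n=B(u_{n+1},x_n)$, and
$$H(x,u)=\sum_{n\ge0}\Lambda(u_{n+1},x_n)B_{n,0}.$$

{\bf Lemma IV.1.} {\it For $\nu$-a.e.\ $x$ and a.e.\ $u$, this series converges, and there is a finite measurable $R=R(x,u)$ with the
following property. If $|z|\le1/R$ and $z_n=u_n\cdots u_1(x+z)-x_n$, then for all $n\ge0$
$$|z_n|\le Re^{-cn}|z|,\qquad |z_n|<1/M_{k+1}(u_{n+1},x_n).$$
The series $D(x,x+z;u)$ converges uniformly on this ball, and}
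$$|D(x,x+z;u)-H(x,u)e(z)|\le R|z|^{k+1}.$$

{\it Proof.} We may take $(x,u)=(X_0,(Y_n)_{n\ge1})$. In this proof the constants depend measurably on $(x,u)$. The sequence
$\mu_n=M_{k+1}(u_{n+1},x_n)$ is tempered. Since $\lambda<-c$, Theorem IV gives $\|J_{j,i}\|\le Ce^{\eps i}e^{-c(j-i)}$, with $\eps=c/4$.

As long as $|z_i|<1/\mu_i$, we have $z_{i+1}=J_iz_i+O(\mu_i|z_i|^2)$. Suppose that $|z_i|\le2Ce^{-ci}|z|$ for $i<n$. If $|z|$ is small,
independently of $n$, this implies $|z_i|<1/\mu_i$ for those $i$. Then
$$|z_n|\le Ce^{-cn}|z|+C'\sum_{i<n}e^{\eps i}e^{-c(n-i)}\mu_ie^{-2ci}|z|^2\le Ce^{-cn}|z|\,(1+C''|z|).$$
The bounds on $z_n$ follow by induction.

The top exponent of $(B_n)$ is also less than $-c$. This is true of its diagonal blocks. For triangular matrices with two diagonal blocks,
the corner block of a product of length $n$ is a sum of $n$ terms, each made of two diagonal products and one tempered factor. So the claim
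follows from (\ref{dich}), by induction on the number of blocks.

Hence $\|B_{j,i}\|\le Ce^{\eps i}e^{-c(j-i)}$, and the series $H$ converges. By (\ref{tay}),
$$|e(z_n)-B_{n,0}e(z)|\le C\sum_{i<n}\|B_{n,i+1}\|\,\mu_i^k\,|z_i|^{k+1}\le C'e^{-cn}|z|^{k+1}.$$
Insert this in the second line of (\ref{tay}), and sum over $n$. \fdem

We now keep only the part of the cocycle $B$ that the future can detect. Let $\M$ be the space of $p\times N$ matrices, and put
$Z(x)=H(x,u)-H(x,u')$. Let $V_x\subset\M$ be the linear span of the support of the law of $Z(x)$. Equivalently, $V_x^\perp$ is the kernel of
the quadratic form
$$W\longmapsto\E\big[\la Z(x),W\ra^2/(1+|Z(x)|^2)\big].$$
Let $\beta(x)>0$ be the least non-zero eigenvalue of this form, with $\beta(x)=1$ if $V_x=0$. Let $P_x$ be the orthogonal projection onto
$V_x$. Both are measurable in $x$.

We claim that, for $\pi\otimes\nu$-a.e.\ $(g,x)$,
\begin{equation}\label{inv}
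V_{gx}\,B(g,x)\subset V_x .
\end{equation}
Indeed, $H(x,\cdot)$ is a.s.\ constant modulo $V_x$, and $H(x,gu)=\Lambda(g,x)+H(gx,u)B(g,x)$. By Fubini's theorem, for a.e.\ $g$, the
matrix $Z(gx)B(g,x)=H(x,gu)-H(x,gu')$ lies a.s.\ in $V_x$.

From now on $B_m=B(Y_{m+1},X_m)$ and $z_m=X_m'-X_m$. For $W\in\M$ and $\theta\in\R^p$, define
$$T_mW=P_{X_{m+1}}(WB_m^\top),\qquad w_m(\theta)=P_{X_m}\big(\theta\,e(z_m)^\top\big).$$
Then $\|T_m\|\le\|B_m\|$, and (\ref{inv}) means that $T_m=T_mP_{X_m}$. Consequently
\begin{equation}\label{rec}
w_{m+1}=T_mw_m+r_m,\qquad r_m=P_{X_{m+1}}\big(\theta\,[e(z_{m+1})-B_me(z_m)]^\top\big).
\end{equation}

We choose the parameters in the following order. Given $a_0\ge c$, take any $k$ with $c(k+1)>a_0+3$. Then take $a\in(a_0,a_0+1)$ such that
$-a$ is not an exponent of $(T_m)$. The symbols $\Pi_m$, $\eta$ and $C_\eps$ now refer to Theorem IV for $(T_m)$ and this $a$.

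{\bf Lemma IV.2.} {\it The series
\begin{equation}\label{what}
\hat w(\theta)=\Pi_0w_0+\sum_{j\ge0}T_{0,j+1}\Pi_{j+1}r_j
\end{equation}
converges a.s. It is linear in $\theta$, and is a function of $(Y,X_0')$. The vectors $v_m(\theta)=T_{m,0}\hat w(\theta)$ lie in $V_{X_m}$
and in the range of $\Pi_m$. They satisfy $\sup_{|\theta|=1}|v_m(\theta)|=O(e^{-cm})$ a.s., and}
\begin{equation}\label{lin}
e^{am}\sup_{|\theta|=1}\big|\la\theta,\Delta_m\ra-\la Z(X_m),v_m(\theta)\ra\big|\longrightarrow0\quad\mbox{\it in probability.}
\end{equation}

{\it Proof.} All bounds below are uniform for $|\theta|=1$. Since $z_m=O(e^{-cm})$ a.s.\ and $M_{k+1}(Y_{m+1},X_m)$ is tempered,
(\ref{tay}) applies for large $m$. So $r_m=O(e^{-bm})$ a.s., with $b=a_0+3$.

Use (\ref{dich}) with $\eps=1$, and note that $b>a+\eta+1$. The series (\ref{what}) converges. Solving (\ref{rec}) gives
$$w_m-v_m=T_{m,0}(I-\Pi_0)w_0+\sum_{j<m}T_{m,j+1}(I-\Pi_{j+1})r_j-\sum_{j\ge m}T_{m,j+1}\Pi_{j+1}r_j ,$$
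and each of the three terms is $O(e^{-(a+\eta)m})$. As $w_m=O(e^{-cm})$, the bound on $v_m$ follows. The range of $\Pi_m$ is contained in
that of $T_{m-1}$, hence in $V_{X_m}$.

The law of $(X_m,u,u')$ does not depend on $m$. So $Z(X_m)$ and the constants $R(X_m,u)$, $R(X_m,u')$ of Lemma IV.1 are bounded in
probability. That lemma shows that $e^{c(k+1)m}|\Delta_m-Z(X_m)e(z_m)|$ is bounded in probability. Finally $Z(X_m)\in V_{X_m}$ a.s., so
$\la\theta,Z(X_m)e(z_m)\ra=\la Z(X_m),w_m(\theta)\ra$. This proves (\ref{lin}). \fdem

The second bound in (\ref{dich}) limits the speed at which $v_m$ can decrease. For $0\le i\le j$,
\begin{equation}\label{drop}
|v_j|\ge C_\eps^{-1}e^{-\eps j}e^{-(a-\eta)(j-i)}|v_i|.
\end{equation}
In particular, $|v_j|\ge C_\eps^{-1}e^{-aj}|\hat w|$ when $\eps\le\eta$.

{\bf Lemma IV.3.} {\it For each $\alpha>0$ there are $\alpha'>0$ and $m_0$ with the following property. Let $m\ge m_0$ and $|\theta|=1$.
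Let $\Gamma\in\sigma(Y,X_0')$ be an event of probability at least $\alpha$, on which $|v_m(\theta)|\ge\alpha e^{-am}$. Then}
$$\P\Big(\Gamma\cap\big\{\alpha'|v_m(\theta)|\le|\la\theta,\Delta_m\ra|\le|v_m(\theta)|/\alpha'\big\}\Big)\ge\alpha'.$$

{\it Proof.} Choose $\beta_0>0$ with $\nu(\beta<2\beta_0^2)\le\alpha/2$. Suppose that $\beta(x)\ge2\beta_0^2$, and let $v$ be a unit vector
of $V_x$. The variable $\la Z(x),v\ra^2/(1+|Z(x)|^2)$ lies in $[0,1]$ and has mean at least $2\beta_0^2$. Hence
$\P(|\la Z(x),v\ra|\ge\beta_0)\ge\beta_0^2$.

Now $(u,u')$ is independent of $(Y,X'_0)$. So the event $\Gamma\cap\{|\la Z(X_m),v_m\ra|\ge\beta_0|v_m|\}$ has probability at least
$\alpha_1=\alpha\beta_0^2/2$. We remove from it two events of probability at most $\alpha_1/4$. The first is $\{|Z(X_m)|>C\}$, for a
large $C$ independent of $m$. The second is the event that the left side of (\ref{lin}) exceeds $\alpha\beta_0/2$, for $m\ge m_0$. On what
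remains,
$$\tfrac12\beta_0|v_m|\le|\la\theta,\Delta_m\ra|\le(C+\beta_0)|v_m| .$$
This proves the lemma. \fdem

{\it Proof of Proposition IV.1.} The sets
$$\mathcal N_a=\{\theta:\ e^{am}\la\theta,\Delta_m\ra\to0\mbox{ in probability}\}$$
are linear subspaces of $\R^p$. They decrease with $a$, and their intersection is $\{0\}$. So $\mathcal N_{a_0}=\{0\}$ for some
$a_0\ge c$. We make the construction above with this $a_0$.

By (\ref{lin}), $\P(\hat w(\theta)\ne0)>0$ for every $\theta\ne0$. The function $\theta\mapsto\E[\min(1,|\hat w(\theta)|)]$ is therefore
continuous and positive on the unit sphere. So there is $c_0>0$ with $\P(|\hat w(\theta)|\ge c_0)\ge c_0$ for all unit $\theta$.

Take $\eps'\in(0,\min(\eta,1/c))$ such that $\eps'(a+3/c)<\eps/4$. Put $\theta=t/|t|$. For a large constant $C_1$, independent of $\theta$,
the event
$$\Gamma_0=\big\{|\hat w(\theta)|\ge c_0,\ \ C_{\eps'}\le C_1,\ \ |v_j(\theta)|\le C_1e^{-cj}\mbox{ for all }j\ge0\big\}$$
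has probability at least $c_0/2$.

Let $h=\lceil\eps'\log|t|\rceil$, and let $\tau$ be the first non-negative multiple of $h$ with $|v_\tau|\le|t|^{-1-\eps/4}$. If $|t|$ is
large, then $h\le\tau\le(3/c)\log|t|$ on $\Gamma_0$. By (\ref{drop}) with $i=\tau-h$ and $j=\tau$, we also have on $\Gamma_0$
$$|v_\tau|\ge C_1^{-1}e^{-\eps'\tau-ah}\,|t|^{-1-\eps/4}\ge|t|^{-1-\eps/2}.$$
On $\Gamma_0$ the variable $\tau$ takes at most $3/(c\eps')$ values. For one of them, say $m$, the event
$\Gamma=\Gamma_0\cap\{\tau=m\}$ has probability at least $c_0c\eps'/6$. On $\Gamma$ we have $|v_m|\ge c_0C_1^{-1}e^{-am}$, again by
(\ref{drop}). Also $m\ge h$, which is large.

Lemma IV.3 now gives $\alpha'>0$, independent of $t$, such that with probability at least $\alpha'$
$$\alpha'|t|^{-\eps/2}\le|\la t,\Delta_m\ra|\le|t|^{-\eps/4}/\alpha' .$$
For large $|t|$ this range is contained in $[|t|^{-\eps},1]$. \fdem

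{\bf IV.3. Proof of Theorem I}

By (\ref{appr}), the covariances of $(\xi_n)$ decay exponentially. So $\Sigma_n=\Sigma+O(1/n)$ for some $\Sigma$. If
$\la\theta,\Sigma\theta\ra=0$ for a unit vector $\theta$, then $\la\theta,S_n\ra$ is bounded in $L^2$. This contradicts Corollary IV.1 at
$t=n^{-1/4}\theta$. Thus $\Sigma$ is invertible.

Put $U_n=\bar S_n/\sqrt n$, $\sigma=\frac14\min(1,q-2)$ and $\omega_n=n^{1-q/2+3q\delta}$. We take $\delta$ so small that
$$3q\delta<\eps,\qquad\omega_n\le n^{-\sigma},\qquad p\delta<\sigma,\qquad\delta<1/20 .$$
Note that $\P(\bar S_n\ne\tilde S_n)\le Cn\tau_n^{-q}=O(\omega_n)$. Let $L'$ be a large number, to be chosen below.

{\it Low frequencies.} We use the following bound from \cite[Chap.~9]{FMN}. If $n$ real variables are bounded by $A$, and have a
dependency graph of maximal degree less than $D$, then the $j$-th cumulant of their sum has modulus at most $n\,j^{j-2}(2D)^{j-1}A^j$.
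Here $D=2\ell$. For $|s|\le n^\delta$ we get
$$|\kappa_j(\la s,U_n\ra)|/j!\le n\,(C\ell n^{-\delta})^j .$$
So for large $n$ the cumulant series converges, and its exponential is $\E[e^{i\la s,U_n\ra}]$. For a fixed $j_0=j_0(L')\ge r+2$, the terms
with $j>j_0$ add up to $O(n^{-L'})$.

For $j\le j_0$, expand $\kappa_j$ into joint cumulants. For the $\bar\xi_i$, and for the $\tilde\xi_i$, only $O(n\ell^{j-1})$ of these are
non-zero. Each is a fixed polynomial in joint moments. There are two cases.

If $j\ge r+3$, then $j\ge q$, and H\"older's inequality bounds a joint cumulant of the $\bar\xi_i$ by $C\tau_n^{j-q}$.

If $j\le r+2$, the joint cumulants of the $\tilde\xi_i$ are bounded. Truncation changes them by at most $C\tau_n^{j-q}$, since
$\E[\zeta^i;\zeta>\tau_n]\le\tau_n^{i-q}\E[\zeta^q]$ for $i\le j$, where $\zeta$ is the largest norm among the variables involved.
Replacing $\tilde S_n$ by $S_n$ has a negligible effect on these cumulants, by (\ref{appr}).

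It follows that, for $|s|\le n^\delta$,
$$\E[e^{i\la s,U_n\ra}]=\exp\Big(-\tfrac12\la s,\Sigma_ns\ra+Q_n(s)+R_n(s)+O(n^{-L'})\Big),\qquad
Q_n(s)=\sum_{j=3}^{r+2}\frac{i^j}{j!}\kappa_j\Big(\frac{\la s,S_n\ra}{\sqrt n}\Big).$$
The coefficients of degree $j$ of $Q_n$ are $O(\ell^jn^{1-j/2})$. The polynomial $R_n$ has degree at most $j_0$, and its coefficients of
degree $j$ are
$$O(\ell^jn^{1-j/2}\tau_n^{j-q})=O(\omega_nn^{-2\delta j}).$$
Hence $Q_n+R_n=O(n^{-\sigma})$ for $|s|\le n^\delta$.

Fix an integer $j_1\ge\max(r,L'/\sigma)$. Let $\bar\Psi_n$ be the signed measure with Fourier transform
$$e^{-\la s,\Sigma_ns\ra/2}\sum_{j=0}^{j_1}(Q_n(s)+R_n(s))^j/j!\,.$$
Compare the polynomial factor with that of $\Psi_{n,r}$. It has bounded degree. Each additional term either contains $R_n$, or is a product
of cumulants whose orders $j$ satisfy $\sum(j-2)\ge r+1\ge q-2$. In both cases its coefficients are $O(\omega_n)$. As $\Sigma$ is
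invertible,
\begin{equation}\label{tv}
\|\bar\Psi_n-\Psi_{n,r}\|_{TV}=O(\omega_n).
\end{equation}

{\it Proof of (a).} We may assume $L\ge r+1$. The Fourier transforms of the law of $U_n$ and of $\bar\Psi_n$ differ by $O(n^{-L'})$ for
$|s|\le n^\delta$. For $n^\delta\le|s|\le n^{L+2}$ both are negligible, the first by Corollary IV.1.

Convolve both measures with the law of $n^{-L-1}\mathcal G$, where $\mathcal G$ is an independent standard Gaussian vector. By Fourier
inversion, the resulting densities differ everywhere by $O(n^{p(L+2)-L'})$. Since $|U_n|\le n^{1-2\delta}$, both have negligible mass
outside the ball of radius $n$. With $L'=p(L+3)+r+1$, their distance in total variation is therefore $O(n^{-r-1})$. The convolution changes
$\bar\Psi_n$ by $O(n^{-L-1})$ in total variation. By (\ref{tv}), the law of $U_n^*=U_n+n^{-L-1}\mathcal G$ is within $O(\omega_n)$ of
$\Psi_{n,r}$ in total variation.

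Outside an event of probability $O(\omega_n)$, we have $|U_n^*-S_n/\sqrt n|<n^{-L}$. In that case, if exactly one of these two points lies
in $B$, then $U_n^*\in(\partial B)^{n^{-L}}$. This proves the inequality in (a). For convex sets, $|\Psi_{n,r}|((\partial B)^h)=O(h)$
uniformly in $B$ and in large $n$, by \cite[Cor.~3.2]{BR}.

{\it Proof of (b).} Let $f$ be continuous and integrable, with compactly supported Fourier transform
$\hat f(t)=\int f(x)e^{-i\la t,x\ra}dx$. Then
$$n^{p/2}h^{-p}\,\E\Big[f\Big(\frac{S_n-y}h\Big)\Big]=\frac1{(2\pi)^p}\int\hat f\Big(\frac{hs}{\sqrt n}\Big)\,
e^{-i\la s,y\ra/\sqrt n}\,\E\big[e^{i\la s,S_n\ra/\sqrt n}\big]\,ds .$$
The region $|s|>n^\delta$ gives a negligible contribution, by Corollary IV.1. For $|s|\le n^\delta$, the low-frequency estimate gives
$\E[e^{i\la s,S_n\ra/\sqrt n}]=e^{-\la s,\Sigma_ns\ra/2}+O(n^{-\sigma})$, and $\hat f(hs/\sqrt n)\to\hat f(0)$ uniformly. As
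$p\delta<\sigma$, the right side equals $\varphi_\Sigma(y/\sqrt n)\int f+o(1)$, uniformly in $y$ and $h$. The indicator of a box lies
between two such functions with arbitrarily close integrals. This proves (b). \fdem

{\bf IV.4. Proof of Theorem II}

Suppose first that the condition in (a) holds. Its constants are functions of $(x,u,u')$, so they are bounded in probability at $x=X_m$.
Since $X_m'\in K$ and $z_m=O(e^{-cm})$ a.s., the sequence $e^{clm}\la\theta,\Delta_m\ra$ is bounded in probability for every $l$. Hence
$\theta$ is degenerate. In the same way, the local vanishing in (b) implies $\P(\la\theta,\Delta_m\ra\ne0)\to0$, which in turn implies
degeneracy.

Conversely, let $\theta$ be a degenerate unit vector, and fix $l\ge1$. Let $B^{(l)}$ be the matrix $B$ for the monomials of degree at most
$l$. It is block triangular, with symmetric powers of $Dg(x)$ on the diagonal. By ($\widetilde{\mathcal H}$),
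$$a_l=\E\big[\log^+\|(B_0^{(l)})^{-1}\|\big]<\infty .$$
We make the construction of \S IV.2 with $a_0=a_l+c$ and $k\ge l$. It is essential that $a_l$ does not depend on $k$.

{\it Step 1: $\hat w(\theta)=0$ a.s.} Otherwise, by (\ref{drop}), there is $\alpha>0$ such that, with probability at least $\alpha$, we
have $|v_m|\ge\alpha e^{-am}$ for all $m$. Lemma IV.3 then contradicts degeneracy.

{\it Step 2: $\Pi_0$ detects all terms of degree at most $l$.} Let $\M^l\subset\M$ consist of the matrices whose columns of degree greater
than $l$ vanish. We show that $\Pi_0$ is a.s.\ injective on $P_{X_0}\M^l$.

The map $W\mapsto WB_m^\top$ is a bijection of $\M^l$, on which it acts through $B_m^{(l)}$. Put $N_x=\M^l\cap V_x^\perp$. By (\ref{inv}),
$N_{X_m}B_m^\top\subset N_{X_{m+1}}$. So the stationary sequence $\dim N_{X_m}$ is non-decreasing, hence a.s.\ constant in $m$. The
inclusion is therefore an equality. It follows that, for $W\in\M^l$,
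$${\rm dist}(WB_{m,0}^\top,N_{X_m})\ge{\rm dist}(W,N_{X_0})\prod_{j<m}\|(B_j^{(l)})^{-1}\|^{-1}.$$
The restriction of $P_x$ to $\M^l$ has kernel $N_x$. So $|P_xW|\ge\gamma(x)\,{\rm dist}(W,N_x)$ on $\M^l$, for a measurable $\gamma>0$. By
recurrence, $\limsup_m\gamma(X_m)>0$ a.s. Finally $T_{m,0}P_{X_0}W=P_{X_m}(WB_{m,0}^\top)$. The ergodic theorem now gives, a.s., for every
non-zero $w\in P_{X_0}\M^l$,
$$\limsup_m\tfrac1m\log|T_{m,0}w|\ge-a_l>-a .$$
By (\ref{dich}), $\Pi_0w\ne0$, as claimed. So there is a linear map $\Theta$ on $\M$, depending on $Y$, with $\Theta\Pi_0w=w$ for
$w\in P_{X_0}\M^l$.

{\it Step 3: a local equation for $K$.} Fix a typical $Y$, and write $x=X_0$. The maps $T_j$ and $\Pi_j$ do not depend on $X_0'$. We regard
$w_0$, $r_j$ and $\hat w$ as functions of $y=X_0'$. By Lemma IV.1 and (\ref{tay}), for all $y$ in a ball around $x$,
$$|r_j(y)|\le Ce^{-(a_0+3)j}|y-x|^{k+1}\qquad(j\ge0).$$
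Thus (\ref{what}) converges uniformly on this ball, $\hat w$ is continuous there, and
$$\hat w(y)=\Pi_0w_0(y)+O(|y-x|^{k+1}).$$
By Step 1 and Fubini's theorem, $\hat w(y)=0$ for $\nu$-a.e.\ $y$. By continuity, $\hat w$ vanishes on $K$ near $x$.

Now $w_0(y)=P_x(\theta\,e(y-x)^\top)$ is within $O(|y-x|^{l+1})$ of $P_x\M^l$. Hence $\Theta\hat w(y)=w_0(y)+O(|y-x|^{l+1})$. Apply
Lemma IV.1 to $u$ and $u'$. Almost surely, for {\it all} $y\in\R^d$ near $x$,
\begin{equation}\label{last}
\la\theta,F(x,y)\ra=\la Z(x),w_0(y)\ra+O(|y-x|^{k+1})=\la Z(x),\Theta\hat w(y)\ra+O(|y-x|^{l+1}).
\end{equation}
The term containing $\hat w$ vanishes on $K$. Since $l$ is arbitrary, (a) is proved.

{\it Step 4: the analytic case.} By Cauchy's estimates, (H2) holds on complex balls. The proof of Lemma IV.1 then applies unchanged to
complex $z$. So $F(x,\cdot)$ and $\hat w$ are uniform limits of holomorphic functions on a complex ball around $x$.

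Let $\mathcal O$ be the ring of germs of real analytic functions at $x$. It is a Noetherian local ring; call its maximal ideal
$\mathfrak m$. Let $\mathcal I$ be the ideal of germs vanishing on $K$. Then (\ref{last}) says that
$\la\theta,F(x,\cdot)\ra\in\mathcal I+\mathfrak m^{l+1}$ for every $l$. Krull's intersection theorem gives
$\bigcap_l(\mathcal I+\mathfrak m^{l+1})=\mathcal I$. So $\la\theta,F(x,\cdot)\ra$ vanishes on $K$ near $x$, which proves (b). \fdem

\end{document}
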